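\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title{An irregular Fano fourfold as a quotient of a quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Waldron and Witaszek that, in
characteristic two, some smooth Fano fourfold $X$ has $h^1(X,\cO_X)=1$.
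Our $X$ is the quotient of a general invariant quartic in $\bP^5$ by a
derivation, and it is smooth by a dimension count. Like their fourfold, it
has no free rational curve. The method also gives irregular smooth Fano
varieties in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The structure sheaf of a complex Fano manifold has no higher cohomology, by
Kodaira vanishing. Smooth Fano varieties violating Kodaira vanishing in
positive characteristic have long been known \cite{HL,LR,Totaro}, but one with
$H^1(X,\cO_X)\neq0$ was found only recently, by Waldron and Witaszek
\cite{WW}. We reprove their theorem by means of a simpler example.

\begin{theoremIntro}[cf.\ \cite{WW}]\label{thm:main}
Let $k$ be an algebraically closed field of characteristic two, for instance
$\overline{\bF}_2$. Then $H^1(X,\cO_X)\simeq k$ for some smooth projective
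integral Fano fourfold $X$ over $k$.
\end{theoremIntro}

Dimension four cannot be lowered; see \cite{SB} and the references in
\cite{WW}. The second theorem of \cite{WW} holds for our example as well.

\begin{theoremIntro}\label{thm:curves}
No rational curve on this $X$ is free. Equivalently, $X$ is not separably
uniruled.
\end{theoremIntro}

With small changes, given in the last section, the argument works in every
positive characteristic. We are not aware of earlier examples for odd $p$.

\begin{theoremIntro}\label{thm:all-p}
Let $k$ be algebraically closed of characteristic $p>0$, and let $m\ge 3p-2$.
There is a smooth projective integral Fano variety $X$ of dimension $m$ over
$k$ which has $H^1(X,\cO_X)\simeq k$ and contains no free rational curve.
\end{theoremIntro}

Here is the fourfold. Consider the polynomial ring and the derivation
\[
 S:=k[x_0,\ldots,x_4,t],\qquad
 D:=\sum_{i=0}^4x_i^2\frac{\partial}{\partial x_i}.
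\]
Let $f\in S$ be general among the quartic forms with $D(f)=0$. Then $X$ is the
hypersurface $f=0$ in $\Proj(\ker D)$:
\[
\begin{tikzcd}[column sep=large]
 H=V(f) \ar[r,hook] \ar[d,"\pi"'] & \bP^5 \ar[d,"\varphi"] \\
 X \ar[r,hook] & \Proj(\ker D).
\end{tikzcd}
\]
The main point is smoothness. Cubic forms realise all $3$-jets on $\bP^5$.
Since $\varphi$ is a flat double cover outside a finite set, it follows that
the invariant quartics $D(G)$, with $G$ a cubic, realise all $1$-jets on the
quotient outside that set. So the usual proof of Bertini's theorem applies.

The fourfold of \cite{WW} is the quotient of a particular complete
intersection of a quadric and a cubic in $\bP^6$, with coefficients in
$\bF_{128}$. The proof there determines its $63$ singular points, applies
Ekedahl's theory of foliations to the cubic, descends the complete
intersection to the quotient, and checks smoothness below each singular point
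along an auxiliary curve. We need none of these steps, and we use nothing
about the singularities of $H$. In exchange, our equation is general rather
than explicit. The two fourfolds are not isomorphic: $(-K_X)^4$ is $2$ here
and $3$ in \cite{WW}.

From \cite{WW} we take the shape of $D$, with its invariant variable $t$, the
exact sequence which computes $H^1$, and the map $\beta$ of
Section~\ref{sec:curves}. Quotients of projective space by closely related
vector fields were studied by Hirokado and Ekedahl \cite{Hirokado,Ekedahl},
and Maddock \cite{Maddock} obtained irregular del Pezzo surfaces over
imperfect fields as inseparable quotients of a quadric. Taking the quotient
first, and then a general section which avoids the fixed points, is the method
of Godeaux and Serre \cite{Serre}. What we add is that this method already
works with quartics, whose degree is low enough for the section to be Fano.

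\subsection*{AI statement}
This article was written by the AI model Claude.

\section{A quotient of projective space in characteristic two}
\label{sec:quotient}

In Sections~\ref{sec:quotient}--\ref{sec:curves}, the field $k$ is
algebraically closed of characteristic two, and $S$ and $D$ are as above.
Subscripts on graded rings denote graded pieces. We have $D^2=0$, because
$D^2$ is a derivation which kills the variables. By the quotient rule, $D$
extends to maps of sheaves $D\colon\cO_{\bP^5}(n)\to\cO_{\bP^5}(n+1)$.

The graded subalgebra $A:=\ker D\subset S$ contains all squares. Hence it is
finitely generated, and $\varphi\colon\bP^5\to\Proj A$ is a finite
homeomorphism onto a projective fivefold. As $D(g/a)=D(g)/a$ for
$0\ne a\in A$, the structure sheaf of $\Proj A$ is the kernel of $D$ on
$\varphi_*\cO_{\bP^5}$.

We shall work on the following \emph{charts} of $\bP^5$. Each carries a
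regular function $v$ such that $\lambda:=D(v)$ generates $\cO(1)$:
\[
\begin{array}{lll}
 \{x_it\neq0\}, & v=t/x_i, & \lambda=t;\\[2pt]
 \{x_ix_j(x_i+x_j)\neq0\},\quad & v=x_j/x_i,\quad &
 \lambda=x_j(x_i+x_j)/x_i.
\end{array}
\]
Let $U$ be the union of the charts and let $Z:=\varphi(U)$, an open subscheme
of $\Proj A$. The set $\bP^5\setminus U$ is finite: it consists of
$[0:\cdots:0:1]$ and the points $[e:0]$ with $0\neq e\in\{0,1\}^5$.

\begin{lemma}\label{lem:quotient}
The morphism $U\to Z$ is finite and flat of degree two, and $Z$ is smooth.
There is a line bundle $L$ on $Z$ with $\varphi^*L\simeq\cO_U(1)$ which fits,
for every $n$, into an exact sequence of vector bundles
\begin{equation}\label{eq:sequence-Z}
 0\to L^{n}\to\varphi_*\cO_U(n)\xrightarrow{D}L^{n+1}\to0.
\end{equation}
\end{lemma}

\begin{proof}
On a chart we have $D(\lambda)=D^2(v)=0$. Thus $\partial:=\lambda^{-1}D$ is a
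derivation of $\cO_U$ with kernel $\cO_Z$, satisfying $\partial^2=0$ and
$\partial v=1$. Every local function $g$ is therefore uniquely of the form
$a+bv$ with $a,b\in\cO_Z$, namely with $b=\partial g$ and $a=g+v\,\partial g$.
So $U\to Z$ is flat of degree two. Regularity descends along flat local
homomorphisms of Noetherian local rings \cite[Theorem~23.7]{Matsumura}, and so
$Z$ is smooth.

Let $L$ be the kernel of $D$ on $\varphi_*\cO_U(1)$. The formula
\[
 D\bigl((a+bv)\lambda^n\bigr)=b\lambda^{n+1}
\]
shows that, on $\varphi_*\cO_U(n)$, the map $D$ has kernel $\cO_Z\lambda^n$
and image $\cO_Z\lambda^{n+1}$. In particular $L=\cO_Z\lambda$ on the chart,
and the remaining claims follow.
\end{proof}

\section{Construction of the fourfold}\label{sec:construction}

By \eqref{eq:sequence-Z}, every element of $A_4$ defines a section of $L^4$.

\begin{lemma}\label{lem:jets}
Let $y\in Z$ be a closed point, with local ring $(B,\fm)$. Then the map
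$A_4\to L^4\otimes B/\fm^2$ is surjective.
\end{lemma}

\begin{proof}
Let $(R,\fn)$ be the local ring of the point of $U$ above $y$, and choose a
chart containing this point. The local $k$-algebra $R/\fm R$ has length two.
Hence $\fn^2\subset\fm R$, and so $\fn^4\subset\fm^2R$. Consider the maps
\[
 S_3\xrightarrow{\,G\mapsto G/\lambda^3\,}R/\fn^4
 \longrightarrow R/\fm^2R\xrightarrow{\ \partial\ }B/\fm^2.
\]
The first is onto because polynomials of degree at most three in affine
coordinates span $R/\fn^4$. The last is defined and onto because
$\partial\colon R\to B$ is $B$-linear and $\partial v=1$. The composite sends
$G$ to $D(G)/\lambda^4$, and $D(G)\in A_4$ since $D^2=0$.
\end{proof}

\begin{construction}\label{construction}
Let $f\in A_4$ be general. Put $H:=V(f)\subset\bP^5$, and let $X\subset Z$ be
the zero scheme of $f$, viewed as a section of $L^4$. The forms
$x_i^4,t^4\in A_4$ have no common zero, so $H$ misses the finite set
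$\bP^5\setminus U$. Therefore $H=U\times_ZX$, and the projection
$\pi\colon H\to X$ is a finite flat homeomorphism of degree two.
\end{construction}

Write $L_X:=L|_X$. Being a sequence of vector bundles, \eqref{eq:sequence-Z}
restricts to an exact sequence
\begin{equation}\label{eq:sequence-X}
 0\to L_X^{n}\to\pi_*\cO_H(n)\xrightarrow{D}L_X^{n+1}\to0.
\end{equation}

\begin{proposition}\label{prop:smooth}
The scheme $X$ is a smooth projective integral fourfold.
\end{proposition}

\begin{proof}
Let $I\subset Z\times A_4$ be the closed set of pairs $(y,g)$ such that the
section $g$ of $L^4$ vanishes to order at least two at $y$. As $Z$ is a smooth
fivefold, Lemma~\ref{lem:jets} says that the fibres of $I\to Z$ have
codimension six in $A_4$. Thus $\dim I<\dim A_4$. A general $f$ therefore lies
outside the image of $I$, which means that $X$ is smooth of dimension four.

Since $X=\varphi(H)$ is closed in $\Proj A$, it is projective. It is connected
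because the hypersurface $H$ is, and hence integral.
\end{proof}

\begin{proposition}\label{prop:fano}
The line bundle $L_X$ is ample and $\omega_X^{-2}\simeq L_X^{2}$. In
particular, $X$ is Fano.
\end{proposition}

\begin{proof}
The pullback of $L_X$ by the finite surjection $\pi$ is $\cO_H(1)$, so $L_X$
is ample \cite[Exercise~III.5.7]{Hartshorne}. By \eqref{eq:sequence-X}, the
rank-two bundle $E:=\pi_*\cO_H$ has determinant $L_X$. The dualising sheaf of
the quartic $H$ is $\omega_H\simeq\cO_H(-2)$, and duality for a finite morphism
gives $\pi_*\omega_H\simeq\mathcal{H}om(E,\omega_X)$
\cite[Exercises~III.6.10 and~III.7.2]{Hartshorne}. Thus
\[
 E\otimes L_X^{-2}\simeq E^\vee\otimes\omega_X.
\]
Taking determinants, we get $L_X^{-3}\simeq L_X^{-1}\otimes\omega_X^2$.
\end{proof}

\section{Computing the irregularity}\label{sec:cohomology}

\begin{proposition}\label{prop:cohomology}
We have $H^1(X,\cO_X)\simeq H^0(X,L_X)=k\cdot t$.
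\end{proposition}

\begin{proof}
As $H$ is a quartic in $\bP^5$, we have $H^1(H,\cO_H)=0$ and
$H^0(H,\cO_H(n))=S_n$ for $n\le3$. So \eqref{eq:sequence-X} with $n=0$ gives
$H^1(X,\cO_X)\simeq H^0(X,L_X)$. With $n=1$ and $n=2$, it gives
\[
 H^0(X,L_X)=\ker(D\colon S_1\to S_2).
\]
This kernel is $k\cdot t$, since $D(ct+\sum c_ix_i)=\sum c_ix_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construction~\ref{construction} asks only that $f$ lie in a dense open subset
of the affine space $A_4$, so $f$ can be chosen over $k$. The resulting $X$
has the required properties by Propositions~\ref{prop:smooth},
\ref{prop:fano} and~\ref{prop:cohomology}.
\end{proof}

\section{One-forms and free rational curves}\label{sec:curves}

Recall that a rational curve, that is, a nonconstant map
$h\colon\bP^1\to X$, is \emph{free} when global sections generate $h^*T_X$. We
use two standard facts about a smooth projective variety over $k$. It is
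separably uniruled exactly when it has a free rational curve
\cite[IV.1.9]{KollarBook}. Also, a free rational curve can be deformed to a
free rational curve meeting any given nonempty open set, because freeness is
an open condition and the evaluation map is smooth along a free curve
\cite[II.3.5.4]{KollarBook}.

As in \cite{Kollar} and \cite[Section~5]{WW}, the obstruction to free curves
is a positive sheaf of differential forms.

\begin{proposition}\label{prop:forms}
There is a nonzero map $\beta\colon L_X^2\to\Omega^1_{X}$.
\end{proposition}

\begin{proof}
On a chart, $v^2$ is a function on $Z$, which we restrict to $X$. On the
overlap with another chart, we have $v'=a+bv$ and $\lambda'=b\lambda$ with
$a,b\in\cO_Z$. Hence $d(v'^2)=d(a^2+b^2v^2)=b^2d(v^2)$ in $\Omega^1_X$, and
the maps $\lambda^2\mapsto d(v^2)$ glue to a map $\beta$.

Suppose that $\beta=0$. Then, for each local function $g=a+bv$ on $H$, the
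function $g^2$ on $X$ has zero differential. As $X$ is smooth, $g^2=\rho(g)^2$
for a unique $\rho(g)\in\cO_X$. The map $\rho$ is an $\cO_X$-linear retraction
of $\cO_X\subset\pi_*\cO_H$. This is impossible, since $H^1(X,\cO_X)\neq0$
while $H^1(H,\cO_H)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
If $X$ has a free rational curve, then it has one, say $h$, which meets the
open set where $\beta$ does not vanish. Then $h^*\beta$ is a nonzero map from
the line bundle $h^*L_X^2$, of positive degree, to $h^*\Omega^1_X$. But by
freeness, $h^*\Omega^1_X$ is a sum of line bundles of nonpositive degree, a
contradiction.
\end{proof}

\section{Arbitrary positive characteristic}\label{sec:all-p}

This section is not needed for Theorems~\ref{thm:main} and~\ref{thm:curves}.

\begin{proof}[Proof of Theorem~\ref{thm:all-p}]
Now let $S:=k[x_0,\ldots,x_m,t]$, with $D:=\sum x_i^2\,\partial/\partial x_i$
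and $A:=\ker D$. From $D^j(x_i)=j!\,x_i^{j+1}$ we get $D^{p-1}(x_i)=-x_i^p$ and
$D^p=0$. As $A$ contains all $p$-th powers,
$\varphi\colon\bP^{m+1}\to\Proj A$ is again a finite homeomorphism.

\medskip
\noindent\textbf{The quotient.}
On the charts $\{x_it\neq0\}$ and $\{x_ix_j(x_i-x_j)\neq0\}$, take the
generators $\lambda:=t$ and $\lambda:=(1/x_j-1/x_i)^{-1}$ of $\cO(1)$,
respectively, and put $v:=-\lambda/x_i$. The union $U$ of the charts has
finite complement; set $Z:=\varphi(U)$. Since $D(1/x_i)=-1$, we have
$D(\lambda)=0$ and $D(v)=\lambda$. So $\partial:=\lambda^{-1}D$ satisfies
$\partial^p=0$ and $\partial v=1$.

It follows that $1,v,\ldots,v^{p-1}$ is a basis of $\varphi_*\cO_U$ over
$\cO_Z=\ker\partial$. Indeed, if $\partial^{j+1}g=0$ with $j<p$, then
$\partial^jg\in\cO_Z$ and $\partial^j$ kills $g-v^j\partial^jg/j!$. So these
elements generate by induction, and applying powers of $\partial$ shows that
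they are independent. As in Lemma~\ref{lem:quotient}, $Z$ is smooth, and the
kernel of $D$ on $\varphi_*\cO_U(n)$ is $L^n$, where $L$ is locally
$\cO_Z\lambda$. In the bases $v^j\lambda^n$, the map $D$ has the constant
matrix of $d/dv$. Hence the sequence
\begin{equation}\label{eq:sequence-p}
 0\to\cO_Z\to\varphi_*\cO_U\xrightarrow{D}\varphi_*\cO_U(1)
 \xrightarrow{D^{p-1}}\varphi_*\cO_U(p)
\end{equation}
is exact, and stays so on every closed subscheme of $Z$. On an overlap of
charts, $b:=\lambda'/\lambda$ and $a:=v'-bv$ are killed by $D$, so again
$v'=a+bv$ with $a,b\in\cO_Z$. In particular,
$\det\varphi_*\cO_U\simeq L^{p(p-1)/2}$.

\medskip
\noindent\textbf{Jets.}
With $(B,\fm)$ and $(R,\fn)$ as in Lemma~\ref{lem:jets}, we claim that
$A_{2p}\to B/\fm^2$, $g\mapsto g/\lambda^{2p}$, is surjective. Subtract a
constant from $v$ so that $v\in\fn$. Then $\fn=\fm R+vR$, and so
$\fn^{p+1}\subset JR$ for the ideal $J:=\fm^2+(v^p)$ of $B$. Thus $S_{p+1}$
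maps onto $R/JR$. Applying the $B$-linear surjection
$\partial^{p-1}\colon R\to B$, we see that $D^{p-1}(S_{p+1})\subset A_{2p}$
maps onto $B/J$. Finally, $J/\fm^2$ is spanned by $v^p$. This is the image of
$q^p\in A_{2p}$, where $q\in S_2$ satisfies $q/\lambda^2\equiv v\pmod{\fn^2}$,
because $p$-th powers of elements of $\fn^2$ lie in $\fm^2$.

\medskip
\noindent\textbf{The variety.}
Let $f\in A_{2p}$ be general. Since $x_i^{2p},t^{2p}\in A_{2p}$, we obtain
$\pi\colon H\to X$ as in Construction~\ref{construction}, now of degree $p$.
By the claim and the proof of Proposition~\ref{prop:smooth}, $X$ is smooth,
projective and integral of dimension $m$. As $\omega_H\simeq\cO_H(2p-m-2)$,
the determinant computation of Proposition~\ref{prop:fano} gives
\[
 \omega_X^p\simeq L_X^{p(p-1)}\otimes L_X^{p(2p-m-2)}=L_X^{p(3p-3-m)}.
\]
So $X$ is Fano when $m\ge3p-2$. We have $H^1(H,\cO_H)=0$ and
$H^0(H,\cO_H(n))=S_n$ for $n<2p$. The restriction of \eqref{eq:sequence-p} to
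$X$ therefore yields
\[
 H^1(X,\cO_X)\simeq\ker(D^{p-1}\colon S_1\to S_p)=k\cdot t.
\]
Section~\ref{sec:curves} now applies with $p$-th powers in place of squares:
$\lambda^p\mapsto d(v^p)$ defines a map $L_X^p\to\Omega^1_X$, which is nonzero
because $\cO_X\subset\pi_*\cO_H$ has no retraction. Hence $X$ has no free
rational curve.
\end{proof}

\end{document}
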